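# Counting Patterns in Lempel-Ziv Space with a Copy-Based String Transformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The run-length Burrows-Wheeler Transform counts the occurrences of a pattern very quickly, but it can be much larger than the Lempel-Ziv parsing of the same text. Indices that fit in the space of the parsing have so far counted only by listing the occurrences. We prove that every text of length $n$ having a bidirectional macro scheme with $b$ phrases has an index of $O(b)$ words that counts the occurrences of any pattern of length $m$ in $O(m+\operatorname{polylog} n)$ worst-case time. In particular, $O(z)$ words suffice, where $z$ is the number of LZ77 phrases. Up to a constant factor, the index is never larger than the known counting indices based on BWT runs, grammars, string attractors or substring complexity. The same holds against the number of runs of the best context adaptive BWT, and no alphabet ordering has to be stored. The index rests on a transformation that orders the rotations of the text by its copy structure.

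## 1 Introduction

The Burrows-Wheeler Transform [3] (BWT) turns pattern matching into arithmetic on intervals. The rotations that begin with a pattern are consecutive in the sorted matrix, and backward search [10] finds their number without visiting any of them. This remains possible when the transform is run-length encoded. A text whose BWT has $r$ runs therefore has a counting index of $O(r)$ words [23, 14], which is the main reason for the success of the BWT on highly repetitive collections.

For such collections one would like a transformation with three features: **1)** it is as small as the output of the best dictionary compressors, **2)** it counts the occurrences of a pattern in time proportional to the pattern length, **3)** it needs neither the text nor any larger auxiliary structure. The BWT has features **2** and **3**. It lacks feature **1**, since $r$ can exceed the number $z$ of LZ77 phrases by a logarithmic factor or more [26].

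Giancarlo, Manzini, Rosone and Sciortino [15, 16] proposed to improve compression by choosing, for each text, the best of a large family of *context adaptive* BWTs. For constant alphabets they find the member with the fewest runs in linear time. They also point out two obstacles: searching a general member takes time quadratic in the pattern length, and describing its alphabet orderings may cost more than the runs saved. Starting from the other end, one can index the LZ77 parsing itself [21]. The known indices of $O(z)$ words, however, find the occurrences one by one, and their speed depends on the depth of the chains of copies.

In this paper we obtain the three features together, up to an additive polylogarithmic term in the query time. We measure size by the number $b$ of phrases of a *bidirectional macro scheme* [31], a general model of compression by copying of which LZ77 is a special case. Our main result (Theorem 13) is an index of $O(b)$ words that counts any pattern of length $m$ in $O(m+\operatorname{polylog} n)$ time. The query algorithm is deterministic and always correct.

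We give up the contiguity of the rows prefixed by a pattern. In Section 3 we order the rotations by a visit of the forest of copies, and obtain a transform with $O(b)$ runs. The occurrences of a pattern are now scattered. Still, for each pattern length, their number is a weighted sum over only $O(b)$ short strings, and each of these strings can be regenerated from the transform together with its weights. We cannot afford to store the weights for all lengths, so in Section 4 we show how to sum weighted points that are never stored. Section 5 combines the two tools to count in $O(m\operatorname{polylog} n)$ time, and Section 6 makes the polylogarithmic cost additive. In Section 7 we return to run minimization and show that our index competes with all context adaptive BWTs at once.

## 2 Notation and background

We use a RAM with words of $\Theta(\log n)$ bits. Symbols are integers bounded by $n^{O(1)}$. We write $\operatorname{polylog} n$ for $O(\log^c n)$ with $c$ a constant, and $[P]$ for 1 or 0 according to whether $P$ holds.

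The text $s$ has length $n$. It ends with a terminator that occurs nowhere else, and in no pattern. We read $s$ circularly, so $s[i]$ is defined for every integer $i$ and a factor $s[i,j]$ may wrap around. We let $\mathrm{occ}(x)$ be the number of positions in $[1,|s|]$ at which $x$ begins. For a pattern this is the usual number of occurrences. Sections 3–5 only use that $|s|\le n$ and that $s$ is *primitive*, that is, its rotations are distinct. We need this generality in Section 6.

A *macro scheme* for $s$ cuts $s[1,|s|]$ into $b$ *phrases*, each being a single *explicit* symbol or a *copy*. A copy $\varphi$ has a shift $\Delta_\varphi$ such that, for every position $i$ of $\varphi$, the position $i+\Delta_\varphi$ lies in $[1,|s|]$ and holds the same symbol. We call $i+\Delta_\varphi$ the *parent* of $i$, and the interval of these parents the *source* of $\varphi$. Following parents must always lead to an explicit symbol. The positions thus form a forest, in which all nodes of a tree hold the same symbol.

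Given an integer $h\ge16$, we always put $g=\lfloor h/3\rfloor$. A string of length $h$ is *periodic* if it has a period at most $g$. A *stretch* is a factor of length at least $h$ whose smallest period is at most $g$ and which cannot be extended on either side with that period. By the theorem of Fine and Wilf [12], two distinct stretches overlap in fewer than $2g$ positions. Hence two consecutive periodic factors of length $h$ lie in the same stretch, and $O(h)$ consecutive positions meet $O(1)$ stretches. If $g<|s|$, the stretches of $s$ are finite by primitivity. The stretches of a string $y$ can be found in $O(|y|\log|y|)$ time [22].

We use Karp-Rabin fingerprints [18] modulo a prime $q=n^{\Theta(1)}$. Their parameters are fixed so that distinct factors of $s$ of the same length, at most $2n$, have distinct fingerprints. After linear preprocessing of a string, the fingerprint of any of its factors is available in constant time. We also use static dictionaries with linear space and constant query time [13], and the following two results.

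**Theorem 1** (Nishimoto and Tabei [28]). *Let $\psi$ be a permutation of an interval of integers that acts as a translation on each of $B$ subintervals partitioning it. The partition can be refined and stored in $O(B)$ words so that, given $j$ and the part containing it, we obtain $\psi(j)$ and the part containing it in constant time.*

**Lemma 2** (Bellare and Rompel [2]). *Let $k\ge4$ be even, and let $X$ be a sum of $k$-wise independent variables in $[0,1]$, with mean $\mu$. For every $a>0$,*
$$\Pr[\,|X-\mu|\ge a\,]\le 8\left(\frac{k\mu+k^2}{a^2}\right)^{k/2}.$$

### 2.1 Known counting indices

Counting in repetitiveness-bounded space began with the run-length BWT [23, 14, 28]. Navarro [24] then showed how to count on a grammar, by summing weighted points of a grid. This idea was combined with locally consistent grammars in [5, 20], and extended to arbitrary run-length grammars in [27]. The table lists the resulting bounds. In it, $\sigma$ is the alphabet size, $\gamma$ the size of the smallest string attractor, $\delta$ the substring complexity, and $g_{rl}$ the size of a run-length grammar; see [25] for these measures.

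| Index | Words | Counting time |
|---|---|---|
| Run-length BWT [28] | $O(r)$ | $O(m(1+\log\log_w\sigma))$, with $w$ the word size |
| Christiansen et al. [5] | $O(\gamma\log(n/\gamma))$ | $O(m+\log^{2+\varepsilon}n)$ |
| Kociumaka et al. [20] | $O(\delta\log\frac{n\log\sigma}{\delta\log n})$ | $O(m+\log^{2+\varepsilon}n)$ |
| Navarro and Pacheco [27] | $O(g_{rl})$ | $O(m\log^{2+\varepsilon}n)$ |
| This paper | $O(b)$ | $O(m+\operatorname{polylog} n)$ |

The smallest macro scheme has $b\le z=O(g_{rl})$ and $b=O(r)$ [26], and the indices of [5, 20] contain run-length grammars. Thus $b$ is, up to a constant, at most every other space bound in the table. It can be smaller than each of them by a logarithmic factor: Fibonacci words separate it from grammars, and de Bruijn words separate it from $r$ [26].

Suffixient arrays [4] take $O(\chi)$ words, where $\chi=O(r)$ is the size of the smallest suffixient set. They find an occurrence, but they require random access to the text. Shibata and Bannai [30] recently proved that $b=O(\chi)$. Fast random access is not known even in $O(z)$ or $O(r)$ words [7], and our index does not use it.

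## 3 Transformations based on copy orderings

In this section we let the macro scheme decide the order of the rotations.

**Definition 3.** Visit the forest of the scheme depth first, taking the roots, and the children of each node, in order of position. On entering node $i$, write a row $i{\downarrow}$. On leaving it, write a row $i{\uparrow}$. Both rows contain the rotation of $s$ that starts at $i$. We number the $2|s|$ rows in the order written and denote the first column by $F$. The permutation $\Psi$ sends row $i{\downarrow}$ to row $(i+1){\downarrow}$ and row $i{\uparrow}$ to row $(i+1){\uparrow}$, with positions taken circularly.

For example, parse $s=ababc$ as $a\cdot b\cdot ab\cdot c$, where the third phrase has shift $-2$. We obtain the following table, in which the first four rows are moved together by $\Psi$.

| Row | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
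| Name | 1↓ | 3↓ | 3↑ | 1↑ | 2↓ | 4↓ | 4↑ | 2↑ | 5↓ | 5↑ |
| $F$ | a | a | a | a | b | b | b | b | c | c |
| $\Psi$ | 5 | 6 | 7 | 8 | 2 | 9 | 10 | 3 | 1 | 4 |

**Lemma 4.** *The rows can be partitioned into at most $3b$ intervals, called blocks, on each of which $F$ is constant and $\Psi$ is a translation.*

*Proof.* To each node $v$ associate the list $(\vdash,\varphi_1,\ldots,\varphi_k,\dashv)$, where $\varphi_1,\ldots,\varphi_k$ are the copies whose source contains $v$, from left to right. The children of $v$ are the positions $v_i=v-\Delta_{\varphi_i}$. Each adjacent pair of the list gives two consecutive rows:

- $(\vdash,\varphi_1)$ gives $v{\downarrow},\ v_1{\downarrow}$;
- $(\varphi_i,\varphi_{i+1})$ gives $v_i{\uparrow},\ v_{i+1}{\downarrow}$;
- $(\varphi_k,\dashv)$ gives $v_k{\uparrow},\ v{\uparrow}$;
- $(\vdash,\dashv)$, when $k=0$, gives $v{\downarrow},\ v{\uparrow}$.

Any two consecutive rows of the same tree arise in this way, and they begin with the same symbol.

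The list of $v+1$ is obtained from that of $v$ by deleting the copies whose source ends at $v$ and then inserting those whose source begins at $v+1$. If an adjacent pair survives these operations, $\Psi$ maps its two rows at $v$ to its two rows at $v+1$, which are again consecutive. A deletion destroys at most two pairs and an insertion at most one. As $v$ goes once around $s$, each copy is deleted once and inserted once.

Cut the rows at every destroyed pair and between different trees. This makes at most three cuts for each copy and one fewer than the number of explicit symbols, and leaves the required blocks. ∎

The output of the transformation is the list of the blocks, each with its symbol, its first row and the image of that row. It takes $O(b)$ words, and gives $\Psi$ and $\Psi^{-1}$ in $O(\log n)$ time by binary search. Like the LF-map of the ordinary BWT, $\Psi$ is a discrete interval exchange [8].

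By Theorem 1, applied to $\Psi$ and to $\Psi^{-1}$, we can read $s$ forward or backward from any stored row in constant time per symbol. We call a row stored for this purpose, together with the parts containing it, a *bookmark*. One bookmark suffices to invert the transformation in linear time.

### 3.1 Weighted contexts

The next lemma is the source of all our counts. It replaces the text by $O(b)$ short weighted strings, for any length we choose, at no cost in space.

**Lemma 5.** *For every integer $K\ge1$ and every block $f$ we can compute, in $O(K\log n)$ time, a factor $S_f[-2K,2K]$ of $s$ and integer weights $w_f(a)\ge0$, for $|a|\le K$, with the following property. For every string $y$ of length $2K+1$,*
$$\sum_{(f,a)\,:\ S_f[a-K,\,a+K]=y} w_f(a)\;=\;2\,\mathrm{occ}(y).$$

*Proof.* For a row $j$ write $j_k=\Psi^k(j)$. The *context* of $j$ is $F[j_{-K}]\cdots F[j_K]$. Exactly $2\,\mathrm{occ}(y)$ rows have context $y$.

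Call $j$ a *head* if some $j_k$ with $|k|\le K$ is the first row of a block. Let $\mathrm{room}(j)$ be the number of rows from $j$ to the end of its block, $j$ included, and put
$$v(j)=\min_{|k|\le K}\mathrm{room}(j_k).$$

If $0<t<v(j)$, Lemma 4 gives $\Psi(j_k+t)=j_{k+1}+t$ for $|k|\le K$. Therefore $(j+t)_k=j_k+t$ for all these $k$. So $j+t$ has the same context as $j$, and it is not a head.

The row $j'=j+v(j)$, if it exists, is a head. Otherwise no $j'_k$ with $|k|\le K$ begins a block, and the same argument gives $j'_k=(j'-1)_k+1=j_k+v(j)$. For the $k$ attaining the minimum, this row begins a block, a contradiction.

Row 1 is a head. Hence the intervals $[j,\,j+v(j)-1]$, for $j$ a head, partition the rows, and the context is constant on each of them.

Now let $u$ be the first row of block $f$, and set $S_f[a]=F[u_a]$. For $|a|\le K$, the row $u_a$ is a head with context $S_f[a-K,a+K]$. Set $w_f(a)=v(u_a)$ if none of $u_{a-K},\ldots,u_{-1}$ begins a block, and $w_f(a)=0$ otherwise.

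Every head $j$ then receives its weight $v(j)$ exactly once. Namely, take the least $k\in[-K,K]$ such that $j_k$ begins a block, let $f$ be that block, and let $a=-k$. This proves the formula. The computation takes $4K$ steps of $\Psi$ or $\Psi^{-1}$ and one pass of sliding-window minima. ∎

Taking $K=m$ and matching the pattern against every $S_f$, we can already count in $O(bm\log n)$ time. The next two sections remove the factor $b$.

## 4 Range sums on points that are not stored

We will turn the strings $S_f$ into weighted points, for each of $O(\log n)$ values of $K$. Storing these points would take more than $O(b)$ words, so we regenerate them on demand. The difficulty is to know *which* points to regenerate, and we solve it by function inversion.

The next lemma is a version of the trade-offs of Hellman [17] and of Fiat and Naor [11], using the chains of Oechslin [29]. Function inversion was applied to substring search in [6] and to searching implicit point sets in [1]. We include proofs because we need all preimages, exact sums and worst-case bounds.

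**Lemma 6.** *Let $N\le n^{O(1)}$. Let $G$ map $[1,N]$ to keys of $O(\log n)$ bits, and suppose that no key has more than $\theta$ preimages. Using $O((N/\theta)\log n+\theta^2\log^2n)$ words, we can list the preimages of any key with $O(\theta^3\log n)$ evaluations of $G$, and $O(\log n)$ further time per evaluation.*

*Proof.* By adding elements with new distinct keys we may assume that $N$ is a power of two. If $N<4\theta^2$, we simply evaluate $G$ everywhere. Otherwise put $M=\lfloor N/(4\theta^2)\rfloor$, and build a *table* as follows.

Choose independent random affine maps $H_1,\ldots,H_{\theta-1}$ over $\mathrm{GF}(2)$ from keys to $[1,N]$. Each is pairwise independent and takes $O(\log n)$ words. From each of $M$ independent uniform starting elements $u_1$, generate a *chain* $u_1,\ldots,u_\theta$ by $u_{i+1}=H_i(G(u_i))$. Two chains *collide* if their $i$-th elements have the same key for some $i$, in which case their last keys are equal too. We keep the chains that collide with no other. For each of them we store $u_1$, sorted by the last key $G(u_\theta)$.

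Given a key $y$, we try each hypothesis $y=G(u_i)$, for $i=1,\ldots,\theta$. We compute the last key that would result and look it up. If a chain is found, we regenerate it and report its elements with key $y$. This costs $O(\theta^2)$ evaluations and finds all preimages of $y$ that lie on kept chains.

Fix an element $u$. Each element of a chain is uniform given the previous ones. Moreover, conditioned on one entire chain, each element of a second chain is uniform given its previous elements, as long as the two have not collided. This follows from pairwise independence.

So, conditioned on its elements, a chain is discarded with probability at most $M\theta^2/N\le1/4$. Each of the $M\theta$ events "this chain is kept and its $i$-th element is $u$" therefore has probability at least $3/(4N)$. Any two of them hold together with probability at most $1/N^2$. Put $\mu=M\theta/N$, which lies between $1/(8\theta)$ and $1/(4\theta)$. By inclusion-exclusion, $u$ is on a kept chain with probability at least
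$$\tfrac34\mu-\tfrac12\mu^2\ \ge\ \frac1{16\theta}.$$
Hence $O(\theta\log n)$ independent tables cover all elements with probability at least $1/2$. We store such a collection. ∎

A *box* is a product of intervals, one for each coordinate, and its *sum* is the total weight of the points in it.

**Lemma 7.** *Let $d$ and $e$ be constants and $N\le n^{O(1)}$. Suppose that a procedure maps each identifier in $[1,N]$ either to nothing or to a point with an $O(\log n)$-bit weight and $d$ coordinates, each from a totally ordered set. Suppose that running the procedure takes time at most $T$, and so does comparing a coordinate with another or with a query interval. Then a structure of $O(1+N/\log^e n)$ words returns the sum of any box in $T\operatorname{polylog} n$ time.*

*Proof.* Put $\theta=\lceil\log^{d+e+1}n\rceil$. For each coordinate, sort the points, breaking ties by identifier, and cut them into *slabs* of $\theta$ points, numbered from zero. Store the identifier of the first point of each slab. Binary search then gives the slabs $a_1,\ldots,a_d$ of any point in $O(T\log n)$ time.

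A *shape* is a tuple $(k_1,\ldots,k_d)$ of integers with $0\le k_i\le\lceil\log N\rceil$. For a given shape, the *cell* of a point is $(\lfloor a_1/2^{k_1}\rfloor,\ldots,\lfloor a_d/2^{k_d}\rfloor)$. Note that every slab is a cell of some shape.

For each shape we store the cells with more than $\theta$ points, together with their sums. There are at most $N/\theta$ of them. We also apply Lemma 6 to the map that sends each point of an unstored cell to that cell, and every other identifier to a private key. This lets us list any unstored cell, and in particular any slab, in $T\operatorname{polylog} n$ time.

Given a box, binary search finds in each coordinate a range of slabs contained in the query interval, and at most two other slabs that may meet it. The product of the $d$ ranges is a disjoint union of $O(\log^dn)$ cells. We look up or list each of them. Every remaining point of the box is in one of the at most $2d$ other slabs. We list these slabs, remove duplicates, and test the points directly.

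There are $O(\log^dn)$ shapes, so the space is $O(N/\log^en)+\operatorname{polylog} n$. If the second term dominates, then $N$ is polylogarithmic. In that case we store nothing and examine all identifiers at query time. ∎

## 5 Counting in near-linear time

If we cut a pattern at a fixed offset, its occurrences correspond to the contexts whose left and right halves lie in two lexicographic intervals. This is the grid method of [24, 5]. To apply it with few points, we need a cut that the pattern itself determines and that is rare in the text.

### 5.1 Anchors

Our cuts are a variant of the string synchronizing sets of Kempa and Kociumaka [19]. Fix $h\ge16$, put $\ell=h+g$, and assign a *priority* to the strings of length $h$.

**Definition 8.** Let $y$ have length $\ell$, and let $y_0,\ldots,y_g$ be its factors of length $h$, from left to right. Then $y$ is an *anchor* if one of the following holds:

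1. exactly one of $y_0,y_1$ is periodic, or exactly one of $y_{g-1},y_g$ is periodic;
2. no $y_i$ is periodic, and the minimum priority is attained at $y_0$ or at $y_g$.

We say that the priorities are *sparse* if $O(\log n)$ anchors begin in any $h$ consecutive positions of $s$.

**Lemma 9.**

*(a) A string of length at least $h+2g$ that contains no anchor has a period at most $g$.*

*(b) There are sparse priorities that can be stored in $O(\log n)$ words and with which the anchors of any string $y$ can be found in $O(|y|\log(n|y|))$ time.*

*(c) If the distinct length-$h$ factors of $s$ get independent uniform priorities in $[0,1]$, these are sparse with probability at least $3/4$. Moreover, the expected number of anchors beginning in any $h$ given consecutive positions is $O(1)$.*

*Proof.* (a) The string has at least $2g+1$ factors of length $h$. If some are periodic and some are not, two consecutive ones differ in this respect. They are the first two or the last two of some $g+1$ consecutive factors, which gives an anchor of the first kind. If none is periodic, a factor of minimum priority is the first or the last of some $g+1$ consecutive factors, which gives an anchor of the second kind. So all are periodic, and they lie in one stretch.

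(b) Anchors of the first kind arise only at the ends of stretches, so $O(1)$ of them begin in $h$ consecutive positions. For the second kind, put $k=2\lceil\log n\rceil+4$. We may assume $g+1\ge9k$, since otherwise $h=O(\log n)$.

Let the priority be a random polynomial of degree less than $k$ modulo $q$, evaluated at the fingerprint. Distinct factors of $s$ then have $k$-wise independent priorities. Call a string *low* if its priority is less than $8kq/(g+1)$.

The nonperiodic factors of length $h$ that begin in $g+1$ consecutive positions are distinct, because a repetition would give a period at most $g$. The number $X$ of low ones among them has mean at most $9k$. Its mean is at least $8k$ if all $g+1$ factors are nonperiodic. By Lemma 2,
$$\Pr[\,|X-\mathbb EX|\ge8k\,]\le8\,(10/64)^{k/2}\le\frac1{2n^2}.$$
So with probability at least $3/4$, every such window has $X<17k$, and it has $X\ge1$ if it contains no periodic factor. In that case every anchor of the second kind begins or ends with a low nonperiodic factor, and sparsity follows. To find the anchors of $y$ we compute its stretches, its priorities and their sliding-window minima.

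(c) The same argument, with threshold $8k/(g+1)$, gives sparsity. An anchor of the second kind begins at a given position with probability at most $2/(g+1)$. ∎

### 5.2 Periodic patterns

Patterns with no anchor are counted through the stretches that contain them, in the spirit of [5, 27]. Fix $h$ and an integer $K\ge h$.

Let $R$ be a stretch with smallest period $p$. Its *root* $U$ is the lexicographically least rotation of its first $p$ symbols. Its *root positions* are the positions of $R$ at which $U$ begins when $R$ is extended periodically. Suppose that $R$ has $\lambda$ symbols before a root position, and $\rho$ symbols from that position on. The *type* of the root position is the point
$$\bigl(U,\ \min(|R|,K),\ \min(\lambda,p),\ \min(\rho,p+1)\bigr).$$
A stretch has at most three types: those of its first, last and intermediate root positions. The *multiplicity* of a type is the number of pairs, made of a stretch of $s$ and one of its root positions, that have this type.

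**Lemma 10.** *Let $x$ have smallest period $p\le g$, and let $h\le|x|\le K$. If types are weighted by their multiplicities, then $\mathrm{occ}(x)$ is an integer combination of four box sums. The boxes and the coefficients can be computed from $x$ in $O(|x|)$ time.*

*Proof.* Define the root $U$ and the root positions of $x$ as for a stretch. Each occurrence of $x$ lies in exactly one stretch $R$, which has root $U$ and satisfies $|R|\ge|x|$.

Let such a stretch have $e_R$ root positions. Let it have $\lambda_R\in[0,p-1]$ symbols before the first of them, and $\rho_R\in[1,p]$ symbols from the last of them on. Define $e_x,\lambda_x,\rho_x$ in the same way, and put $e=e_R-e_x+1$. Then
$$0\le|R|-|x|=(e-1)p+(\lambda_R-\lambda_x)+(\rho_R-\rho_x),$$
and both differences on the right are smaller than $p$ in absolute value. So $e\ge0$. If $e=0$, both differences are positive. If $e=1$, at most one is negative.

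An occurrence aligns the first root position of $x$ with one of the first $e$ root positions of $R$. The first alignment sticks out on the left exactly when $\lambda_R<\lambda_x$. The last sticks out on the right exactly when $\rho_R<\rho_x$. In all cases, therefore, $R$ contains
$$e_R-(e_x-1)-[\lambda_R<\lambda_x]-[\rho_R<\rho_x]$$
occurrences. The first root position of $R$ is the only one whose type has third coordinate below $p$. Thus $\mathrm{occ}(x)$ is the sum, over the types $(U,k,\lambda,\rho)$ with $k\ge|x|$, of the multiplicity times
$$1-(e_x-1)[\lambda<p]-[\lambda<\lambda_x]-[\rho<\rho_x].$$
Each of the four terms is a box sum. ∎

### 5.3 The index

For use in Section 6 we answer a slightly more general query. Let $<_1$ and $<_2$ be two orders of the alphabet, both with constant-time comparisons. Let $A$ be an interval of symbols for $<_1$, and $C$ an interval for $<_2$. We write $\mathrm{occ}(AyC)$ for the number of occurrences of $y$ that are preceded by a symbol of $A$ and followed by a symbol of $C$. Taking the whole alphabet for both gives $\mathrm{occ}(y)$.

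**Theorem 11.** *There is a constant $c\ge1$ with the following property. If $s$ is primitive, $|s|\le n$, and $s$ has a macro scheme with $b$ phrases, then a structure of $O(b)$ words returns $\mathrm{occ}(AyC)$ in $O((|y|+1)\log^cn)$ time, for every $y$ with $|y|<|s|$.*

*Proof.* We store the transform of Section 3. A query uses the least power of two $K$ with $K\ge\max(64,|y|+2)$. If $b<\log^2n$, we compute all the strings $S_f$ of Lemma 5 and match $y$ against each of them. So assume $b\ge\log^2n$.

*The structure.* For each of the $O(\log n)$ possible values of $K$, put $h=K/4$ and store the priorities of Lemma 9(b). We define two sets of points.

Call $a\in[-K,K]$ a *cut* of $S_f$ if an anchor begins at $S_f[a-1]$. For $K=64$, every $a$ is a cut. Each cut gives a point of the first set, with weight $w_f(a)$ and two coordinates:

- the reverse of $S_f[a-K,a-1]$, ordered lexicographically by $<_1$;
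- the string $S_f[a,a+K]$, ordered lexicographically by $<_2$.

By sparsity, each block gives $O(\log n)$ such points.

The second set is needed only for $K>64$. Consider the root positions $a\in[-K,K]$ of the stretches that meet $S_f$. They have $O(1)$ distinct types. Each of these types gives one point, whose weight is the sum of $w_f(a)$ over the root positions having that type. The stretches of which $a$ is a root position, and the resulting types, are determined by the context $S_f[a-K,a+K]$. So, by Lemma 5, the weights of a type add up over all blocks to twice its multiplicity.

We identify a point by its block and its rank among the points of that block. It can then be regenerated, and compared, in $O(K\log n)$ time. We apply Lemma 7 to both sets with $N=O(b\log n)$ and $e=2$. The total space over all $K$ is $O(b+\log^2n)=O(b)$.

*Queries with a cut.* Suppose that $y=y'y''$ and that, for all $\alpha\in A$ and $\beta\in C$, an anchor of $\alpha y\beta$ begins at the last symbol of $\alpha y'$. Center each occurrence at the first symbol of $y''\beta$. The center is then always a cut.

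The contexts to be counted are those whose first coordinate begins with the reverse of $y'$ followed by a symbol of $A$, and whose second coordinate begins with $y''$ followed by a symbol of $C$. These conditions define a box. By Lemma 5, its sum is $2\,\mathrm{occ}(AyC)$. This settles the case in which $y$ contains an anchor. It also settles the case $K=64$, where any split of $y$ will do.

*The remaining queries.* Now $K>64$, so $|y|\ge2h-1\ge h+2g$, and $y$ contains no anchor. By Lemma 9(a), its smallest period is at most $g$. Let $\alpha_0$ and $\beta_0$ be the symbols that continue this period to the left and to the right. Then
$$\mathrm{occ}(AyC)=\mathrm{occ}\bigl((A\setminus\{\alpha_0\})\,y\,C\bigr)+[\alpha_0\in A]\Bigl(\mathrm{occ}\bigl(\{\alpha_0\}\,y\,(C\setminus\{\beta_0\})\bigr)+[\beta_0\in C]\,\mathrm{occ}(\alpha_0y\beta_0)\Bigr).$$

For $\alpha\ne\alpha_0$, the first length-$h$ factor of $\alpha y$ is not periodic, since otherwise it would lie in the same stretch as the second. So $\alpha y$ begins with an anchor. Symmetrically, $y\beta$ ends with an anchor for every $\beta\ne\beta_0$. Each of the first two counts is therefore the sum of at most two queries with a cut. The third is given by Lemma 10 and the second set of points.

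A query thus takes $O(1)$ box sums, and $K\operatorname{polylog} n$ time in all. ∎

## 6 Counting in linear time

To make the polylogarithmic cost additive, we shorten the text and the pattern by a polylogarithmic factor before using Theorem 11. We do this at a single scale, so we can afford explicit dictionaries.

Let $c$ be the constant of Theorem 11, and put $h=\lceil\log^{c+1}n\rceil$. We may assume that $n$ is large enough for $16\le h\le n/10$ to hold. For given priorities, let $p_1<\cdots<p_{n'}$ be the positions of $s$ at which anchors begin, and put $p_{n'+1}=p_1+n$. There is at least one, by Lemma 9(a) applied to a factor containing the terminator.

The $i$-th *piece* is $s[p_i,\,p_{i+1}+\ell-1]$, and its *body* is $s[p_i,\,p_{i+1}-1]$. Give equal pieces the same *name*, and let $s'$ be the string of the $n'$ names. The bodies spell a rotation of $s$, so $s'$ is primitive.

**Lemma 12.** *Suppose that $s$ has a macro scheme with $b$ phrases. Then $s$ has $O(b)$ distinct stretches. Moreover, there are sparse priorities for which $s'$ has a macro scheme with $O(b)$ phrases and $s$ has $O(b)$ distinct pieces and anchors.*

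*Proof.* Extend a stretch by one symbol on each side. While this factor lies inside a copy, replace it by its occurrence in the source. The process ends at an occurrence that contains the last position of some phrase. Each position lies in $O(1)$ extended stretches, which proves the first claim.

Now use the priorities of Lemma 9(c). Call a piece *inner* if it lies inside a copy. Being an anchor depends only on content, so the corresponding factor of the source is an equal piece. Consecutive inner pieces of a copy correspond to consecutive pieces of its source.

We let the inner pieces of each copy form one copy of $s'$, and we make all other pieces explicit. There are no cycles, since each reference moves the start of a piece to its parent in the forest of $s$.

Every explicit piece contains the last position $t$ of a phrase. The number of pieces containing $t$ is at most one plus the number of anchors beginning in $[t-\ell+1,t]$, and this has expectation $O(1)$. By Markov's inequality, with probability at least $1/2$ the priorities are sparse and there are $O(b)$ explicit pieces. Finally, every piece equals an explicit one, and every anchor of $s$ is a prefix of a piece. ∎

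**Theorem 13.** *Given a text $s$ of length $n$ and a macro scheme for it with $b$ phrases, we can build in expected polynomial time an index of $O(b)$ words that returns the number of occurrences of any pattern $x$ in $O(|x|+\operatorname{polylog} n)$ worst-case time.*

*Proof.* Fix priorities as in Lemma 12. Let $<_1$ order the names lexicographically by reversed body, with ties broken arbitrarily, and let $<_2$ order them lexicographically by piece. We store the following components, each of $O(b)$ words.

1. The structures of Theorem 11 for $s$ and for $s'$, the ranks of the names in both orders, and the structures of Theorem 1 for reading $s$.
2. A dictionary of the fingerprints of the anchors of $s$.
3. A dictionary from the length and fingerprint of a piece to its name. Each name has its length and bookmarks at both ends of one occurrence of its body.
4. Compacted tries of the pieces and of the reversed bodies. Their nodes store string depths, intervals of names, and dictionaries of the first symbols of their edges.
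5. The types of the stretches of $s$ for $K=n$, with their multiplicities, each root being given by a bookmark and a length. There are $O(b)$ types by Lemma 12. We add the structure of Lemma 7 on them, for which $T=O(h)$.

Let $m=|x|$. If $m\ge n$ we return 0. If $m<2h$ we use Theorem 11 on $s$, in $\operatorname{polylog} n$ time.

Otherwise we find, in $O(m)$ time, the positions $t_1<\cdots<t_k$ at which a length-$\ell$ factor of $x$ has its fingerprint in component 2. If $x$ occurs in $s$, these are exactly the positions of its anchors.

Suppose that $k=0$. We compute the smallest period of $x$. If it exceeds $g$, then $x$ does not occur, by Lemma 9(a). Otherwise we answer with Lemma 10 and component 5.

Suppose that $k\ge1$. If $x$ occurs, then $k\le n'$ and, by sparsity, $k=O((m/h+1)\log n)$. We return 0 if either bound fails.

For each $i<k$ we look up the name of $x[t_i,\,t_{i+1}+\ell-1]$ in component 3, and we check from its bookmark that its body equals $x[t_i,\,t_{i+1}-1]$. If a lookup or a check fails, $x$ does not occur. These factors of $x$ are disjoint, so the checks take $O(m)$ time. Let $y$ be the resulting string of $k-1$ names.

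Let $A$ be the set of names whose body ends with $x[1,t_1-1]$, and $C$ the set of names whose piece begins with $x[t_k,m]$. They are intervals for $<_1$ and $<_2$ respectively. We find each in $O(m)$ time by a blind descent in its trie, followed by one comparison with a string read from a bookmark [9]. We return $\mathrm{occ}(AyC)$, computed in $s'$.

Each occurrence counted in $s'$ spells an occurrence of $x$ in $s$, by the checks and by the definitions of $A$ and $C$. Distinct occurrences in $s'$ give distinct occurrences in $s$.

Conversely, consider an occurrence of $x$ in $s$. The anchors of $s$ that lie inside it are those at $t_1,\ldots,t_k$, so the pieces between them spell $y$. The previous anchor begins before the occurrence, so the previous name is in $A$. The next anchor ends after the occurrence, so the next name is in $C$. The answer is therefore correct. By Theorem 11, the last step takes
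$$O(k\log^cn)=O\bigl((m/h+1)\log^{c+1}n\bigr)=O(m+\log^{c+1}n)$$
time.

Finally, each random choice in the construction succeeds with constant probability and can be checked in polynomial time. We repeat it until it succeeds. ∎

Applied to the LZ77 parsing, Theorem 13 gives a counting index of $O(z)$ words. As a function of $n$ and $b$, its space is optimal whenever $b\le n^{1-\varepsilon}$. Indeed, the counts determine the text, and each of the $\binom{n-1}{k}$ binary texts with $k$ ones has a scheme with $O(k)$ phrases.

## 7 Run minimization revisited

Let $r_*$ be the minimum number of runs over all context adaptive BWTs of $s$, the quantity computed in [15]. The only property of these transformations that we need is that the rows prefixed by any given string are consecutive.

We also need the result of Shibata and Bannai [30] mentioned in Section 2.1. Let $v$ be a string that ends with a unique terminator. A set of positions is *suffixient* for $v$ if, whenever $u\alpha$ and $u\beta$ occur in $v$ for distinct symbols $\alpha$ and $\beta$, some occurrence of $u\alpha$ ends in the set. They prove that a string with a suffixient set of size $\chi$ has a macro scheme with $O(\chi)$ phrases.

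**Corollary 14.** *Every text has an index of $O(\min(z,\chi,r_*))$ words that counts the occurrences of any pattern of length $m$ in $O(m+\operatorname{polylog} n)$ time, where $\chi$ is the size of its smallest suffixient set.*

*Proof.* The bounds in $z$ and $\chi$ follow from Theorem 13 and [30]. For $r_*$ we repeat the argument known for the ordinary BWT [4].

Let $v$ be the reverse of $s[1,n-1]$, followed by the terminator. Take a context adaptive BWT of $s$ with $r_*$ runs. For every row that begins or ends a run, mark the position of $v$ that corresponds to the last symbol of that row.

Suppose that $u\alpha$ and $u\beta$ occur in $v$, with $\alpha\ne\beta$. The rows prefixed by the reverse of $u$ are consecutive, and both $\alpha$ and $\beta$ appear among their last symbols. So one of these rows has last symbol $\alpha$ and begins or ends a run. This gives an occurrence of $u\alpha$ that ends at a marked position.

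Hence $v$ has a suffixient set of size at most $2r_*$, and a macro scheme with $O(r_*)$ phrases. Discarding the terminator, reversing the scheme and appending the terminator again gives such a scheme for $s$. ∎

For counting, this addresses both obstacles raised in [15]. We reach the size of the best context adaptive BWT, up to a constant factor, without storing any ordering. The query time is linear in the pattern length, up to the additive term, instead of quadratic.

## 8 Conclusions and Future Directions of Research

We have shown that any compression obtained by copying factors can be kept, up to a constant factor, in an index that counts patterns in linear time plus a polylogarithmic term. The rows prefixed by a pattern need not be consecutive. It is enough that the transform can regenerate a few weighted contexts at every scale.

The result is a theoretical one. The exponent of the additive term is large, mostly because of function inversion, and for short patterns the earlier indices are faster. It would be valuable to reduce this exponent, or to reach $O(m)$ time. We have also made no attempt to build the index in compressed space. Finally, our weights come from the forest of copies, and a string attractor provides no such forest. We leave open whether patterns can be counted in near-linear time within $O(\gamma)$ words.
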